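\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hinf}{H^\infty}
\newcommand{\ol}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Mult}{\operatorname{Mult}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Isomorphisms for embedded discs]{A short proof of the isomorphism theorem for embedded discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Hartz and Shalit showed that multiplier biholomorphic discs in the ball of
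$\ell^2$ can carry uncountably many different multiplier algebras.
We give a short, self-contained proof of this result and of the classification behind it.
One inequality for wandering vectors, proved by induction on the degree of a polynomial,
replaces the study of the maximal ideal space.
The argument treats open and closed discs together, and it removes the hypotheses on
fibers, automorphism invariance and strict cyclicity from the classification.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

This note is about the isomorphism problem for complete Nevanlinna--Pick multiplier algebras.
Let $\bB_\infty$ be the open unit ball of $\ell^2$. For $V \subset \bB_\infty$, write $\M_V$ for
the multiplier algebra of the Hilbert function space on $V$ with kernel $(1-\ip{x,y})^{-1}$.
The set $V$ is a \emph{variety} if it is the common zero set of a family of multipliers on the ball.
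Two varieties are \emph{multiplier biholomorphic} if there is a biholomorphism between them
such that both it and its inverse have multipliers as coordinates.
For a large class of varieties in finite dimensional balls, isomorphic algebras force
the varieties to be multiplier biholomorphic \cite{DRS2}.

The main result of \cite{DHS} is that in $\bB_\infty$ the converse fails badly, even for discs.
Let $\cH_s$ be the space on the unit disc $\bD$ with kernel $\sum_{n\ge0} (n+1)^s (z\ol w)^n$.

\begin{thm}[Davidson--Hartz--Shalit] \label{T:DHS}
For each $s \le 0$ there is a variety $V_s \subset \bB_\infty$ with $\M_{V_s} \cong \Mult(\cH_s)$.
For $-1 \le s \le 0$ these varieties are open discs, any two of which are multiplier
biholomorphic. For $s<-1$ they are closed discs.
No two of the algebras $\M_{V_s}$, $s \le 0$, are isomorphic.
\end{thm}

These discs belong to the following class. Call $b = (b_n)_{n\ge1} \in \ell^2$
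\emph{admissible} if $b_1 \ne 0$ and one of two conditions holds:
\begin{itemize}
\item $\|b\|_2 = 1$ (the \emph{open} case); or
\item $\|b\|_2 < 1$ and $\sum |b_n|^2 t^n$ has radius of convergence $1$ (the \emph{closed} case).
\end{itemize}
Put $f(z) = (b_1z, b_2z^2, \dots)$. Let $V = f(\bD)$ in the open case and $V = f(\ol\bD)$
in the closed case. Define $c_n = |b_n|^2$, and define $a_n$ by
\begin{equation} \label{E:gen}
 \sum_{n\ge0} a_n t^n = \frac{1}{1 - \sum_{n\ge1} c_n t^n} \qquad (t \in \bD).
\end{equation}
Objects attached to a second admissible sequence $\tilde b$ carry a tilde.
Theorem~\ref{T:DHS} will follow from a classification of the whole class.
Homomorphisms are complex linear, and are not assumed to be continuous.

\begin{thm} \label{T:main}
For any admissible $b$ and $\tilde b$, the following are equivalent.
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item The algebras $\M_V$ and $\M_{\td V}$ are isomorphic.
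\item $\{h \circ f : h \in \M_V\} = \{ h \circ \tilde f : h \in \M_{\td V}\}$ as sets of functions on $\bD$.
\item The ratios $a_n/\tilde a_n$ are bounded above and bounded away from $0$.
\end{enumerate}
In this case the discs are both open or both closed, and every isomorphism of $\M_V$ onto
$\M_{\td V}$ is composition with $f \circ \theta \circ \tilde f^{-1}$ for some M\"obius
automorphism $\theta$ of the disc.
\end{thm}

The substantial implication is (1)$\Rightarrow$(2). Davidson, Hartz and Shalit prove it when
one of the algebras is invariant under all M\"obius automorphisms and satisfies a further condition.
For two open discs, the condition is that the only character in the fiber over a point of the
variety is evaluation at that point \cite[Proposition 7.5]{DHS}.
For two closed discs, it is $\sup_n \sum_{k=0}^n a_ka_{n-k}/a_n < \infty$ \cite[Theorem 8.5]{DHS}.
Their route to Theorem~\ref{T:DHS} uses a weak-$*$ continuity argument, a division lemma,
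the M\"obius invariance of $\cH_s$ and Shields' theory of strictly cyclic shifts.
To tell open discs from closed ones, they also construct interpolating sequences.
They leave open whether, without extra hypotheses, an open and a closed disc can have isomorphic algebras
\cite[Section 9]{DHS}. Theorem~\ref{T:main} shows that they cannot.

Hartz \cite{Hartz} extended the classification to several variables and dispensed with
M\"obius invariance. He retains a condition on the maximal ideal space, called tameness,
which then has to be verified for $\cH_s$.
Ofek and Sofer \cite{OS} and Masuda \cite{Masuda} classify weighted Hardy spaces under maps
that are assumed from the outset to be (weighted) composition operators.

In \cite{DHS} and \cite{Hartz}, the characters are studied in order to show that an isomorphism $\phi$ is a
composition operator. On polynomials this is obvious, but the polynomials need not be dense in the
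multiplier norm. Our observation is that they are dense up to a factor: for each multiplier $h$
there are polynomials $p_n$ and a multiplier $g \ne 0$ with $gp_n \to gh$ in the multiplier norm.
Since $\phi(g)$ is a nonzero holomorphic function, it can be cancelled.
This makes all the tools listed above unnecessary. Beyond elementary Hilbert space theory and complex
analysis, we use only the closed graph theorem and the contractivity of characters on a Banach algebra.

Several of the ingredients are known, although we prove everything that we use.
Lemma~\ref{L:wandering} is a case of the principle that extremal functions in complete Pick spaces are
contractive multipliers; see \cite{MT, AHMR2}.
The factor $g$ is a common Smirnov denominator as in \cite{AHMR2, JM}. The idea of finding it as
a wandering vector in a graph comes from Jury and Martin \cite{JM}, following Sarason \cite{Sarason}.
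Related factorizations are applied to multiplicative functionals in \cite[Section 4]{AHMR1} and
\cite[Theorem 3.1]{CHMR}.
The final step with rotations is an explicit form of the disc trick of \cite{SS, DRS1},
which is also used in \cite{Hartz}.
What appears to be new is the cancellation argument of Proposition~\ref{P:composition},
and with it the unconditional form of Theorem~\ref{T:main}.

Section~\ref{S:wandering} contains the inequality for wandering vectors, and
Section~\ref{S:iso} contains the proof of Theorem~\ref{T:main}.
In Section~\ref{S:examples} we deduce Theorem~\ref{T:DHS} and recover the criterion of \cite{DHS} for
$\M_V$ to be isomorphic to $\Hinf$. The separate results of \cite{DHS} on the boundary behaviour
of embeddings are not discussed here.

\section{Multipliers on discs and wandering vectors} \label{S:wandering}

Fix an admissible sequence $b$. We begin with the usual transfer from $V$ to $\bD$.
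The set $V$ is a variety, cut out by the polynomials $b_1^nx_n - b_nx_1^n$.
Indeed, a common zero $x$ equals $f(z)$ with $z = x_1/b_1$. The condition $\sum c_n|z|^{2n} < 1$
holds exactly for $|z|<1$ in the open case, and exactly for $|z| \le 1$ in the closed case.
The map $f$ is a homeomorphism onto $V$, with inverse $x \mapsto x_1/b_1$.

Comparing coefficients in \eqref{E:gen} gives
\begin{equation} \label{E:rec}
 a_0 = 1, \qquad a_n = \sum_{j=1}^n c_j a_{n-j} \quad (n \ge 1).
\end{equation}
Hence $0 < a_n \le 1$. The radius of convergence of $\sum a_nt^n$ is exactly $1$:
in the open case \eqref{E:gen} is unbounded as $t \uparrow 1$, and in the closed case
we use $a_n \ge c_n$. Also, \eqref{E:gen} shows that $\sum a_n < \infty$ precisely in the closed case.

Since $(1-\ip{f(z),f(w)})^{-1} = \sum a_n (z\ol w)^n$, composition with $f$ identifies $\M_V$ with the
multiplier algebra $\M$ of
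\[
 \cH = \Big\{ h = \sum_{n\ge0} \hat h(n) z^n \ : \ \|h\|^2 = \sum_{n\ge0} \frac{|\hat h(n)|^2}{a_n} < \infty \Big\}.
\]
In the closed case these series converge uniformly on $\ol\bD$ by the Cauchy--Schwarz inequality,
so nothing is lost by restricting them to $\bD$. In both cases, then, we regard $\M \subset \cH$ as spaces of
holomorphic functions on $\bD$. Both are invariant under rotations.
We write $\|\cdot\|_\M$ for the multiplier norm.

Let $Z_j$ be multiplication by $b_jz^j$ on $\cH$. It is bounded because $c_ja_n \le a_{n+j}$.
As $b_1 \ne 0$, it follows that $\M$ contains the polynomials.
We have $Z_j^*z^n = \ol{b_j}\,(a_{n-j}/a_n)\, z^{n-j}$ for $n \ge j$, and $Z_j^*z^n=0$ for $n<j$.
So \eqref{E:rec} says exactly that
\begin{equation} \label{E:defect}
 \sum_{j\ge1} Z_jZ_j^*\, p = p - p(0) \qquad\text{for every polynomial } p.
\end{equation}
In particular, each row $[Z_1 \ \cdots \ Z_J]$ is a contraction, that is,
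\begin{equation} \label{E:row}
 \Big\| \sum_{j=1}^J b_jz^j u_j \Big\|^2 \le \sum_{j=1}^J \|u_j\|^2
\end{equation}
for $u_j \in \cH$. Summing over entries, we see that \eqref{E:row} also holds for $u_j$ in the Hilbert space
$\K = \cH \oplus \cH \oplus \cdots$, on which polynomials act entrywise.

Call $G \in \K$ \emph{wandering} if $G \perp z^nG$ for all $n \ge 1$.

\begin{lem} \label{L:wandering}
Every entry of a wandering vector $G$ is a multiplier of norm at most $\|G\|$.
\end{lem}

\begin{proof}
The polynomials are dense in $\cH$, and convergence in $\cH$ implies pointwise convergence.
So it suffices to prove that $\|pG\| \le \|p\|\,\|G\|$ for polynomials $p$.
This is clear for constants, and we induct on the degree.
The polynomials $p_j = Z_j^*p$ have lower degree than $p$, and only finitely many are nonzero.
From \eqref{E:defect}, and from its inner product with $p$, we get
\[
 p = p(0) + \sum_j b_jz^jp_j \quad\text{and}\quad \|p\|^2 = |p(0)|^2 + \sum_j \|p_j\|^2 .
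\]
Using in turn that $G$ is wandering, \eqref{E:row} and the induction hypothesis,
\begin{align*}
 \|pG\|^2 &= |p(0)|^2\|G\|^2 + \Big\| \sum_j b_jz^jp_jG \Big\|^2 \\
 &\le |p(0)|^2\|G\|^2 + \sum_j \|p_jG\|^2 \le \|p\|^2\|G\|^2 . \qedhere
\end{align*}
\end{proof}

The vector $(z^n,0,0,\dots)$ is wandering, and $\|z^n\| \le \|z^n\|_\M$ because $\|1\|=1$.
So the lemma includes the formula of \cite[Lemma 7.2]{DHS}:
\begin{equation} \label{E:monomial}
 \|z^n\|_\M^2 = 1/a_n \qquad (n \ge 0).
\end{equation}

\section{Isomorphisms and rotation invariance} \label{S:iso}

The next proposition takes the place of all hypotheses on the maximal ideal space.

\begin{prop} \label{P:composition}
Let $\phi : \M \to \Hinf$ be an injective unital homomorphism, and let $\theta = \phi(z)$.
Then $\theta(\bD) \subset \bD$, and $\phi(h) = h \circ \theta$ for all $h \in \M$.
\end{prop}

\begin{proof}
For $w \in \bD$, the map $h \mapsto \phi(h)(w)$ is a character of the Banach algebra $\M$. Therefore
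\begin{equation} \label{E:char}
 |\phi(h)(w)| \le \|h\|_\M \qquad (h \in \M).
\end{equation}
With \eqref{E:monomial}, this gives $a_n|\theta(w)|^{2n} \le 1$ for all $n$.
Since $\sum a_nt^n$ has radius of convergence $1$, we get $|\theta(w)| \le 1$.
Injectivity shows that $\theta$ is not constant, so $\theta(\bD) \subset \bD$.

Fix $h \in \M$, and choose polynomials $p_n$ with $\|h-p_n\| \le 4^{-n}$ in $\cH$. Put
\[
 F = \big( 1,\ 2(h-p_1),\ 2^2(h-p_2),\ \dots \big) \in \K .
\]
Let $\N$ be the closed span of $\{z^kF : k \ge 1\}$, and let $G = F - P_\N F$, where $P_\N$ is the
orthogonal projection. Then $G \perp \N$, while $z^kG \in \N$ for $k \ge 1$. So $G$ is wandering.
Moreover, $G$ is a limit of vectors $qF$, where $q$ is a polynomial with $q(0)=1$.
Taking pointwise limits, we find that
\[
 G = \big( g,\ 2g(h-p_1),\ 2^2g(h-p_2),\ \dots \big) \quad\text{with}\quad g(0)=1 .
\]
By Lemma~\ref{L:wandering}, $g \in \M$ and $\|g(h-p_n)\|_\M \le 2^{-n}\|G\|$.
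Since $\phi(p_n) = p_n \circ \theta$, it follows from \eqref{E:char} that
\[
 |\phi(g)(w)| \ \big| \phi(h)(w) - p_n(\theta(w)) \big| \le 2^{-n}\|G\| \qquad (w \in \bD).
\]
Letting $n \to \infty$ yields $\phi(g)\,(\phi(h) - h\circ\theta) = 0$ on $\bD$.
Both factors are holomorphic, and $\phi(g) \not\equiv 0$ because $\phi$ is injective.
Hence $\phi(h) = h \circ \theta$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
Statement (2) says that $\M = \td\M$, so it implies (1).
If (3) holds, then $\cH = \td\cH$ as sets, which gives (2).
If (2) holds, the two multiplier norms are equivalent by the closed graph theorem, since each dominates the
supremum norm. Then \eqref{E:monomial} gives (3).

Now assume (1), and let $\phi : \M \to \td\M$ be an isomorphism.
By Proposition~\ref{P:composition}, $\phi$ and $\phi^{-1}$ are given by composition with holomorphic
self-maps $\theta$ and $\eta$ of $\bD$. Applying $\phi\phi^{-1}$ and $\phi^{-1}\phi$ to $z$ gives
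$\eta\circ\theta = \theta\circ\eta = \mathrm{id}$. So $\theta$ is a M\"obius automorphism, and
$\M \circ \theta = \td\M$.

Let $\lambda = \theta(0)$. Any automorphism $\alpha$ of $\bD$ with $\alpha(0) = \lambda$ has the form
$\theta \circ R$ for a rotation $R$. As $\td\M$ is rotation invariant,
\begin{equation} \label{E:orbit}
 \M \circ \alpha = \td\M \quad\text{for every automorphism $\alpha$ with } \alpha(0) = \lambda .
\end{equation}
In particular, composition with the involution $\sigma(z) = (\lambda - z)/(1-\ol\lambda z)$
interchanges $\M$ and $\td\M$. Rotations preserve both algebras.
So whenever $|\zeta| = |\omega| = 1$, the automorphism $\alpha(z) = \omega\,\sigma(\zeta\,\sigma(z))$ satisfies
\[
 \M \circ \alpha = \M \quad\text{and}\quad \alpha(0) = \lambda\,\omega\, \frac{1-\zeta}{1-\zeta|\lambda|^2} .
\]
Take $\zeta$ with $2\operatorname{Re}\zeta = 1+|\lambda|^2$. Then
$|1-\zeta|^2 = 1-|\lambda|^2 = \big|1-\zeta|\lambda|^2\big|^2$,
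so $\omega$ can be chosen to make $\alpha(0) = \lambda$.
By \eqref{E:orbit}, $\M = \M\circ\alpha = \td\M$. This is (2).

Finally, under (3) the series $\sum a_n$ and $\sum \tilde a_n$ converge or diverge together,
so the discs are both closed or both open. In the closed case the identity $\phi(h) = h\circ\theta$
extends to $\ol\bD$ by continuity. Transferred to the varieties, it says that $\phi$ is composition with
$f\circ\theta\circ\tilde f^{-1}$.
\end{proof}

\section{A scale of open and closed discs} \label{S:examples}

It remains to check that the spaces $\cH_s$ come from admissible sequences.
This is well known, and the positivity argument is Kaluza's \cite{Kaluza}.

\begin{eg} \label{E:Hs}
Fix $s \le 0$, put $a_n = (n+1)^s$, and let $(c_n)$ be the real sequence determined by \eqref{E:rec}.
Then $c_1 = 2^s > 0$. Combining \eqref{E:rec} for $n$ and $n+1$ gives
\[
 a_nc_{n+1} = \sum_{j=1}^n c_j \big( a_{n+1}a_{n-j} - a_na_{n+1-j} \big) \qquad (n \ge 1).
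\]
The brackets are nonnegative because $a_{k+1}/a_k$ is nondecreasing. By induction $c_n \ge 0$, and then
$c_n \le a_n$. So \eqref{E:gen} holds, and letting $t \uparrow 1$ gives
$\sum c_n = 1 - 1/\sum a_n$.
This equals $1$ for $-1 \le s \le 0$, and is less than $1$ for $s<-1$.

In the latter case $\sum c_nt^n$ has radius of convergence $1$. Otherwise $\sum c_nr^n < 1$ for some $r>1$,
and then \eqref{E:gen} would make $\sum (n+1)^st^n$ converge for $|t|<r$.
Thus $b_n = \sqrt{c_n}$ is admissible for every $s \le 0$.
It defines a variety $V_s$ with $\M_{V_s} \cong \Mult(\cH_s)$, which is an open disc for $-1 \le s \le 0$
and a closed disc for $s<-1$.
\end{eg}

\begin{proof}[Proof of Theorem~$\ref{T:DHS}$]
Take $V_s$ as in Example~\ref{E:Hs}. For any two open discs $V$ and $\td V$ in our class, the map
\[
 x \mapsto \tilde f(x_1/b_1) = \big( \tilde b_n (x_1/b_1)^n \big)_{n\ge1}
\]
takes $V$ bijectively onto $\td V$. It is holomorphic on the open set $\{|x_1|<|b_1|\}$, which contains $V$.
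Its coordinates are polynomials, hence multipliers, and its inverse has the same form.
So it is a multiplier biholomorphism.
(For two closed discs, the same formula gives a homeomorphism with multiplier coordinates in both directions,
which maps $f(\bD)$ biholomorphically onto $\tilde f(\bD)$.)

If $s \ne s'$, then $(n+1)^{s-s'}$ tends to $0$ or to $\infty$.
By Theorem~\ref{T:main}, $\M_{V_s}$ and $\M_{V_{s'}}$ are not isomorphic.
\end{proof}

We close with the criterion of \cite[Proposition 7.5 and Corollary 7.6]{DHS}.
There its last part is derived from the Erd\H{o}s--Feller--Pollard theorem, but a standard identity
from renewal theory \cite[Chapter XIII]{Feller} is enough.

\begin{cor}
For an open disc $V$, the algebra $\M_V$ is isomorphic to $\Hinf$ if and only if $\inf_n a_n > 0$,
and this holds if and only if $\sum n|b_n|^2 < \infty$.
\end{cor}

\begin{proof}
The sequence $\tilde b = (1,0,0,\dots)$ gives $\tilde a_n = 1$ and $\td\M = \Hinf$, so the first equivalence
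is a case of Theorem~\ref{T:main}.

For the second, let $r_k = \sum_{j>k}c_j$ for $k \ge 0$.
Then $\sum r_k = \sum nc_n$, and $(1-t)\sum r_kt^k = 1 - \sum c_nt^n$. So \eqref{E:gen} yields
\[
 \sum_{k=0}^n r_ka_{n-k} = 1 \qquad (n \ge 0).
\]
If $a_n \ge \delta > 0$ for all $n$, then $\sum r_k \le 1/\delta$.
Conversely, if $\sum r_k < \infty$, choose $N$ with $\sum_{k>N} r_k \le 1/2$.
All $r_k$ and $a_k$ are at most $1$, and $a_n \ge c_1^ka_{n-k}$ by \eqref{E:rec}. Hence for $n \ge N$,
\[
 \frac12 \le \sum_{k=0}^N r_ka_{n-k} \le (N+1)\,c_1^{-N}a_n .
\]
Since every $a_n$ is positive, $\inf_n a_n > 0$.
\end{proof}

\end{document}
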